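\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Decaying and oscillating potentials]{A short proof of absolute continuity for discrete Schr\"odinger operators with decaying and oscillating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Larson proved that the spectrum in $(-2,2)$ is purely absolutely continuous for a class of discrete Schr\"odinger operators modelled on the potential $\lambda n^{-\alpha}\cos(\pi\omega n^\beta)$ with $1<\beta<2\alpha$. We give a short proof of their theorem in its full generality. The analysis of exponential sums is replaced by one summation by parts, with a damped divisor, and one change of variables.
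\end{abstract}

\maketitle

\section{Introduction}

This note concerns Schr\"odinger operators on $\ell^2(\Z_+)$, $\Z_+=\{1,2,\ldots\}$, with potentials such as
\begin{equation}\label{eq: model}
  \lambda\frac{\cos(\pi\omega n^\beta)}{n^\alpha}\,,\qquad \lambda\in\R\,,\quad \omega\in\R\setminus\{0\}\,,\quad \alpha,\beta>0\,.
\end{equation}
By Weyl's theorem the essential spectrum is $[-2,2]$, and the question is which spectral types occur there. If $\alpha>1/2$, then the potential is square summable and the absolutely continuous spectrum fills this interval~\cite{DeiftKillip}. Square summability does not exclude embedded singular spectrum, however, and to exclude it one has to use the oscillations. Frank and Larson~\cite{FrankLarson} did so for $1<\beta<2\alpha$. Our purpose is to give a simpler proof of their result.

We work with the same class of potentials as they do, namely
\begin{equation}\label{eq: V}
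  V(n)=\sum_{j=1}^m\frac{\lambda_j\cos(\phi_j^0(n)+\phi_j^1(n))}{n^{\alpha_j}}+V_0(n)\,,
\end{equation}
where all quantities are real and
\begin{enumerate}
  \item $1/2<\alpha_1\leq\dots\leq\alpha_m\leq1$;
  \item $\phi_j^0\in C^2(\R_+)$ and, for some $\beta_j\in(1,2\alpha_j)$ and $\omega_j\neq0$,
  \begin{equation}\label{eq: phase}
    \partial_x^r\bigl(\phi_j^0(x)-\pi\omega_jx^{\beta_j}\bigr)=o(x^{\beta_j-r})\quad\text{as }x\to\infty\,,\quad r=0,1,2\,;
  \end{equation}
  \item $|\phi_j^1(n+1)-\phi_j^1(n)|\lesssim n^{-\gamma_j}$ for some $\gamma_j>1-\alpha_j$;
  \item $V_0\in\ell^1$.
\end{enumerate}
Given $\mu\in\R$, let $H_V^\mu$ act in $\ell^2(\Z_+)$ by
\begin{equation*}
  (H_V^\mu\psi)_n=\psi_{n+1}+\psi_{n-1}+V(n)\psi_n\,,\qquad\text{with the convention }\psi_0=\mu\psi_1\,.
\end{equation*}

\begin{theorem}[Frank--Larson {\cite[Theorem 1.1]{FrankLarson}}]\label{thm: main}
For every $V$ as in~\eqref{eq: V} and every $\mu\in\R$, the spectrum of $H_V^\mu$ in $(-2,2)$ is purely absolutely continuous.
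\end{theorem}

For comparison, we recall what happens for~\eqref{eq: model} in neighbouring ranges of the parameters. The same conclusion holds when $\beta<1$, by a result of Stolz~\cite{Stolz94}. When $\beta=1$ it holds away from finitely many energies, as shown by Lukic~\cite{Lukic}. When $1<\beta<2$, $\alpha<1-\beta/2$ and $\lambda\neq0$, there is no absolutely continuous spectrum; see Kr\"uger~\cite{Kruger} and \cite[Appendix A]{FrankLarson}.

As in~\cite{FrankLarson}, the theorem is deduced from the behaviour of solutions at infinity. The link is the following standard consequence of the work of Gilbert and Pearson~\cite{GilbertPearson}. It is the only result we quote, and Simon's direct proof of it~\cite{Simon} is recalled in Appendix~\ref{app: bounded}.

\begin{proposition}\label{prop: bounded}
Let $V$ be bounded and real, and let $I$ be an open interval. Suppose that for each $E\in I$ all solutions $\{\psi_n\}_{n\geq0}$ of
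\begin{equation}\label{eq: eigenvalue}
  \psi_{n+1}+\psi_{n-1}+V(n)\psi_n=E\psi_n\,,\qquad n\geq1\,,
\end{equation}
are bounded. Then, for every $\mu\in\R$, the operator $H_V^\mu$ has no singular spectrum in $I$.
\end{proposition}

In Section~\ref{sec: Prufer} we use Pr\"ufer coordinates to reduce boundedness to the convergence of series of the form $\sum n^{-\alpha}w_ne^{if(n)}$, where $f$ is explicit and $w$ is only known to vary slowly. This reduction is the one in~\cite{FrankLarson}. The difficulty lies in the series, because at every energy $f'$ passes through $2\pi\Z$ infinitely often. Frank and Larson locate these resonances and cut the series into blocks between them. They subdivide each block at a number of scales that depends on the parameters, apply to the pieces either the trivial bound or a weighted form of the Kuzmin--Landau inequality, and then optimize the scales.

The simplification is in Section~\ref{sec: sums}, where the series is treated in one piece. A summation by parts would ordinarily produce the divisor $1-e^{i(f(n+1)-f(n))}$, which becomes small at the resonances. We add $n^{-\gamma}$ to it, where $n^{-\gamma}$ is the rate at which $w$ is allowed to vary. The error this causes is no larger than the one already caused by the variation of $w$, and all errors are controlled by a single elementary integral. We do not need to locate the resonances, to decompose the sum, or to use any estimate for exponential sums.

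The devices involved are classical. Summation by parts with the undamped divisor is the usual proof of the Kuzmin--Landau inequality \cite[Theorem 2.1]{GrahamKolesnik}. For a linear phase it is also the main step in the work of Lukic \cite[Section 6]{Lukic}, where the zeros of the divisor give the exceptional energies. Regularizing a vanishing denominator before integrating by parts is a familiar trick for oscillatory integrals. Our contribution is the observation that, used in this way, it suffices for Theorem~\ref{thm: main}.

We write $A\lesssim B$ if $A\leq CB$ for all sufficiently large $n$ or $x$, with $C$ independent of these variables, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Pr\"ufer coordinates}
\label{sec: Prufer}

Let $E=2\cos(k)$ with $0<k<\pi$, and let $\psi\not\equiv0$ be a real solution of~\eqref{eq: eigenvalue}. We use the Pr\"ufer coordinates of~\cite{KLS} in complex form, as in \cite[Section 4]{Lukic}. For $n\geq1$ set
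\begin{equation*}
  Z_n=e^{ikn}\bigl(e^{-ik}\psi_n-\psi_{n-1}\bigr)\,,\qquad\text{so that}\qquad \psi_n=-\frac{\im(e^{-ikn}Z_n)}{\sin(k)}\,.
\end{equation*}
Since $\psi_n$ and $\psi_{n-1}$ cannot both vanish, $Z_n\neq0$, and we can define the unimodular numbers $u_n=\overline{Z_n}/Z_n$.

\begin{lemma}\label{lem: Prufer}
Let $V\in\ell^2$. Then $|u_{n+1}-u_n|\lesssim|V(n)|$, and $\psi$ is bounded if the series
\begin{equation}\label{eq: series}
  \sum_{n\geq1}V(n)e^{2ikn}u_n
\end{equation}
converges.
\end{lemma}

\begin{proof}
Equation~\eqref{eq: eigenvalue} says that $Z_{n+1}=Z_n-V(n)e^{ikn}\psi_n$. Inserting the formula for $\psi_n$ gives
\begin{equation*}
  \frac{Z_{n+1}}{Z_n}=1+\frac{V(n)}{2i\sin(k)}\bigl(1-e^{2ikn}u_n\bigr)\,.
\end{equation*}
This ratio is $1+O(|V(n)|)$ and $V(n)\to0$. Hence $u_{n+1}/u_n=1+O(|V(n)|)$, which is the first claim, and
\begin{equation*}
  \log|Z_{n+1}|-\log|Z_n|=-\frac{\im\bigl(V(n)e^{2ikn}u_n\bigr)}{2\sin(k)}+O(V(n)^2)\,.
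\end{equation*}
If~\eqref{eq: series} converges, then so does $\log|Z_n|$, and $|\psi_n|\leq|Z_n|/\sin(k)$ is bounded.
\end{proof}

\section{Summation by parts with a damped divisor}
\label{sec: sums}

The next result takes the place of Section~3 of~\cite{FrankLarson} and of the summation over blocks in their Section~4. It gives no bound for the individual blocks, but none is needed.

\begin{theorem}\label{thm: sum}
Let $1<\beta<2\alpha\leq2$ and $\gamma>1-\alpha$. Let $f\in C^2(\R_+)$ be real-valued with $|f''(x)|\asymp x^{\beta-2}$, and let $w$ be a bounded complex sequence with
\begin{equation*}
  |w_{n+1}-w_n|\lesssim n^{-\gamma}+v_n\qquad\text{for some nonnegative }v\in\ell^1\,.
\end{equation*}
Then the series $\sum_{n\geq1}n^{-\alpha}w_ne^{if(n)}$ converges.
\end{theorem}

\begin{proof}
Taking complex conjugates if necessary, we may assume that $f''(x)>0$ for large $x$. Since $\beta<2\alpha$, we may also decrease $\gamma$ so that
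\begin{equation*}
  1-\alpha<\gamma\leq1-\beta/2\,.
\end{equation*}
In particular $0<\gamma<1/2<\alpha$. Set
\begin{equation*}
  g(x)=f(x+1)-f(x)\,,\qquad D(x)=1+x^{-\gamma}-e^{ig(x)}\,.
\end{equation*}
By the mean value theorem $g'(x)\asymp x^{\beta-2}$, and so $g(x)\asymp x^{\beta-1}$ because $\beta>1$. Since $\re(1-e^{ig})\geq0$ and $\beta-2\leq-2\gamma$, we have
\begin{equation}\label{eq: D}
  |D(x)|\geq x^{-\gamma}\,,\qquad |D(x)|\geq|1-e^{ig(x)}|\,,\qquad |D'(x)|\lesssim x^{-2\gamma}\,.
\end{equation}

\emph{Step 1: Summation by parts.} Let $a_n=n^{-\alpha}w_n$ and $b_n=a_n/D(n)$. The definition of $D$ gives $D(n)e^{if(n)}=e^{if(n)}-e^{if(n+1)}+n^{-\gamma}e^{if(n)}$. Multiplying by $b_n$, we find
\begin{equation}\label{eq: identity}
  a_ne^{if(n)}=\bigl[b_ne^{if(n)}-b_{n+1}e^{if(n+1)}\bigr]+(b_{n+1}-b_n)e^{if(n+1)}+n^{-\gamma}b_ne^{if(n)}\,.
\end{equation}
The terms in square brackets telescope, and their sum converges since $|b_n|\lesssim n^{\gamma-\alpha}\to0$. To bound the other two terms, write
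\begin{equation*}
  b_{n+1}-b_n=\frac{a_{n+1}-a_n}{D(n)}+\frac{a_{n+1}}{D(n)}\cdot\frac{D(n)-D(n+1)}{D(n+1)}\,.
\end{equation*}
Here $|a_{n+1}-a_n|\lesssim n^{-\alpha}(n^{-\gamma}+v_n)$, and the last quotient is $O(n^{-\gamma})$ by~\eqref{eq: D}. Using also $n^{-\alpha}\leq|D(n)|$, we obtain
\begin{equation*}
  |b_{n+1}-b_n|+n^{-\gamma}|b_n|\lesssim\frac{n^{-\alpha-\gamma}}{|D(n)|}+v_n\,.
\end{equation*}
It therefore remains to show that
\begin{equation}\label{eq: goal}
  \sum_{n\geq1}\frac{n^{-1-\delta}}{|D(n)|}<\infty\,,\qquad\text{where }\delta=\alpha+\gamma-1\in(0,1)\,.
\end{equation}

\emph{Step 2: Change of variables.} For $x\in[n,n+1]$, the bounds~\eqref{eq: D} give $|D(x)-D(n)|\lesssim n^{-2\gamma}\leq|D(n)|$, and so $|D(x)|\lesssim|D(n)|$. Thus~\eqref{eq: goal} follows if $x^{-1-\delta}/|D(x)|$ is integrable at infinity. A geometric mean of the two lower bounds in~\eqref{eq: D} is $|D(x)|\geq x^{-\gamma\delta}|1-e^{ig(x)}|^{1-\delta}$. Since $1-\gamma\geq\beta/2\geq\beta-1$, it follows that
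\begin{equation*}
  \frac{x^{-1-\delta}}{|D(x)|}\leq\frac{x^{-1-(\beta-1)\delta}}{|1-e^{ig(x)}|^{1-\delta}}\lesssim\frac{g'(x)}{g(x)^{1+\delta}\,|1-e^{ig(x)}|^{1-\delta}}\,.
\end{equation*}
For large $N$, the substitution $t=g(x)$ turns the integral of the right side over $[N,\infty)$ into
\begin{equation*}
  \int_{g(N)}^\infty\frac{dt}{t^{1+\delta}\,|1-e^{it}|^{1-\delta}}\,.
\end{equation*}
This is finite, because $\delta>0$ and $|1-e^{it}|^{\delta-1}$ is periodic and locally integrable.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}

By Proposition~\ref{prop: bounded}, it is enough to show that every real solution $\psi\not\equiv0$ of~\eqref{eq: eigenvalue} with $E=2\cos(k)$, $0<k<\pi$, is bounded. Since $|V(n)|\lesssim n^{-\alpha_1}+|V_0(n)|$ and $\alpha_1>1/2$, we have $V\in\ell^2$. By Lemma~\ref{lem: Prufer}, we only have to prove that~\eqref{eq: series} converges.

The contribution of $V_0$ converges absolutely. Writing the cosines as sums of exponentials, we see that the rest is a linear combination of the $2m$ series $\sum n^{-\alpha_j}w_ne^{if(n)}$ with
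\begin{equation*}
  f(x)=2kx\pm\phi_j^0(x)\,,\qquad w_n=e^{\pm i\phi_j^1(n)}u_n\,.
\end{equation*}
By~\eqref{eq: phase} with $r=2$ we have $|f''(x)|\asymp x^{\beta_j-2}$. Moreover $|w_n|=1$ and, by Lemma~\ref{lem: Prufer},
\begin{equation*}
  |w_{n+1}-w_n|\lesssim n^{-\gamma_j}+|V(n)|\lesssim n^{-\min\{\gamma_j,\alpha_1\}}+|V_0(n)|\,.
\end{equation*}
Both $\gamma_j$ and $\alpha_1$ exceed $1-\alpha_j$, the latter because $\alpha_1+\alpha_j>1$. Hence each of these series converges by Theorem~\ref{thm: sum}.\qed

\begin{remark}
The only property of $\phi_j^0$ that was used is $|(\phi_j^0)''(x)|\asymp x^{\beta_j-2}$. Theorem~\ref{thm: main} therefore remains true with this weaker condition in place of~\eqref{eq: phase}.
\end{remark}

\appendix

\section{On Proposition~\ref{prop: bounded}}
\label{app: bounded}

The following argument is due to Simon~\cite{Simon} and is included for the reader's convenience.

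Adding $\mu$ to $V(1)$ changes solutions only at $n=0$, so we may assume that $\mu=0$. Write $H=H_V^0$ and $F(z)=\langle e_1,(H-z)^{-1}e_1\rangle$, where the first basis vector $e_1$ is cyclic for $H$. By de la Vall\'ee Poussin's theorem (see \cite[Appendix B]{Teschl}), the singular part of the spectral measure of $e_1$ is carried by the set of $E$ for which $\im F(E+i\eps)\to\infty$ as $\eps\downarrow0$. So it suffices to fix $E\in I$ and to bound $F(z)$ for $z=E+i\eps$, $0<\eps<1$.

Let $T_n(z)$ be the matrix that maps $(\psi_1,\psi_0)$ to $(\psi_{n+1},\psi_n)$ for solutions of~\eqref{eq: eigenvalue} at energy $z$. Its determinant is one, so $\|T_n(z)^{-1}\|=\|T_n(z)\|$. By hypothesis $C=\sup_{n\geq0}\|T_n(E)\|$ is finite. With $P=\operatorname{diag}(1,0)$, the matrices $S_n=T_n(E)^{-1}T_n(z)$ satisfy
\begin{equation*}
  S_0=1\,,\qquad S_n=\bigl(1+i\eps\,T_n(E)^{-1}P\,T_{n-1}(E)\bigr)S_{n-1}\,.
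\end{equation*}
Hence $\|T_n(z)^{-1}\|=\|T_n(z)\|\leq C(1+C^2\eps)^n\leq Ce^{C^2}$ for $n\leq1/\eps$.

The vector $\psi=(H-z)^{-1}e_1$, extended by $\psi_0=-1$, is a solution at energy $z$ with $\psi_1=F(z)$. Therefore
\begin{equation*}
  |F(z)|\geq\im F(z)=\eps\sum_{n\geq1}|\psi_n|^2\geq\frac{\eps}{2}\sum_{1\leq n\leq1/\eps}\bigl(|\psi_{n+1}|^2+|\psi_n|^2\bigr)\geq c\,\bigl(1+|F(z)|^2\bigr)\,,
\end{equation*}
where $c>0$ depends only on $C$. It follows that $|F(z)|\leq1/c$.\qed

\end{document}
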